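\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\res}{\mathfrak{t}}
\newcommand{\resg}{\mathfrak{t}_{\rm g}}
\newcommand{\sym}{\mathfrak{m}}
\newcommand{\dGT}{\delta_{\rm GT}}
\newcommand{\dLT}{\delta_{\rm LT}}
\newcommand{\dDiff}{\delta_{\rm Diff}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Classification of the residual symmetry algebras\\ in gauge theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nondynamical fields preserve only part of the algebra of local translations and internal transformations of a gravity theory. Corral and Bonder computed this part for the unimodular Einstein--Cartan theory and suggested that its off-shell closure is general. Here the residual local translations are determined for an arbitrary local action, with any internal group, matter content, derivative order, and smooth nondynamical fields. It is proven that, near every point of an open dense set, the translations generated by field-independent vector fields that depend on arbitrary spacetime functions are either absent or tangent to a foliation. In the latter case they consist of all vector fields along the leaves, or of the volume preserving, the Hamiltonian, or the contact ones. This gives exactly $3(N-1)$ nontrivial types in $N$ dimensions, nine in four, and every type is realized. Each admits unrestricted parameters that enter the vector field with at most one derivative, and each closes off shell with the residual internal symmetry. As an application, the unimodular pattern is shown to be the only partial breaking of the local translations that is compatible with global Poincar\'e invariance.
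\end{abstract}

\section{Introduction}

Knowing the gauge symmetry of a gravity theory is the first step towards counting its degrees of freedom, deriving its conservation laws, and quantizing it. In the first-order formalism this symmetry can be generated by internal gauge transformations (GT) and diffeomorphisms (Diff). It can equally be generated by GT and local translations (LT), the gauge-covariant counterpart of Diff~\cite{Hehl76,Hehl95,Obukhov}. Corral and Bonder~\cite{CB} showed that GT and LT close off shell for any internal group and dimension. They also gave an algorithm to look for the symmetries that remain in the presence of nondynamical fields. In one example, the unimodular Einstein--Cartan theory, they solved the restriction on the parameters and found that the algebra keeps its form, and they suggested that this holds in general.

Explicit breaking has since been studied in two directions. For given backgrounds it is known which of GT, LT, and Diff are broken~\cite{BC,KL,BZ,Bluhm}, and isometries of the background have been used to satisfy the resulting consistency conditions~\cite{RRS}. For given restrictions on the parameters there is a general theory of ``unfree'' gauge algebras~\cite{Kaparulin,Abakumova}. Moreover, Barvinsky and Nesterov~\cite{BN} proved closure for theories obtained by restricting the fields of a parent theory with a closed algebra, using projectors that are generically nonlocal. In these works the background, or the restriction, is an input. They leave open which residual algebras can occur, and whether the restriction can always be solved as simply as in the unimodular case.

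This paper answers both questions for the translations generated by field-independent vector fields. No assumption is made on how the nondynamical fields enter the action. The result, Theorem~\ref{thm}, is a finite list of normal forms with explicit unrestricted parameters and brackets.

The four families in the list are those of Cartan's classification of simple infinite Lie pseudogroups~\cite{Cartan}, and several related theorems are known. Morimoto~\cite{Morimoto} treated intransitive Lie algebras whose transitive part is assumed to be infinite and primitive. Nichols and Weisfeiler~\cite{NW} studied simple differential Lie algebras, and Kirillov~\cite{Kirillov} described local Lie brackets on the sections of a line bundle. The closest result is due to Bakalov, D'Andrea, and Kac~\cite{BDK}, who classified the subalgebras of the Lie pseudoalgebra of vector fields. That is the case of constant coefficients over an algebraically closed field, and Step~2 below is an elementary real analogue of it. An arbitrary action, however, provides no primitivity, simplicity, homogeneity, or analyticity. None of these is assumed here, and the normal forms are obtained in smooth coordinates.

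The text proceeds as follows. Section~\ref{sec:setup} defines the theories and their residual symmetries, and Sec.~\ref{sec:algebra} computes the commutators. The classification is proven in Sec.~\ref{sec:class}. Section~\ref{sec:breaking} treats the internal symmetry, realizes all the types, and returns to the unimodular case. Section~\ref{sec:concl} contains the conclusions.

\section{Gauge theories of gravity with nondynamical fields}\label{sec:setup}

This section fixes the setting. Spacetime is a smooth manifold $\mathcal M$ of dimension $N\geq2$, and the internal group has Lie algebra $\mathfrak g$. All statements are local, so the internal bundle is taken to be trivial. The dynamical fields are a connection $W$, with curvature $F$ and covariant derivative $\DD$, and a collection $\Psi$ of forms or tensors in representations of $\mathfrak g$, which includes the vielbein. They transform as
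\begin{align}
\dGT(\epsilon)W&=\DD\epsilon, & \dGT(\epsilon)\Psi&=-\epsilon\Psi,\\
\dDiff(\xi)&=\Lie_\xi, & \dLT(\xi)&=\dDiff(\xi)-\dGT(i_\xi W).
\end{align}
In particular, $\dLT(\xi)W=i_\xi F$. A \emph{local function} is a smooth function of the point and of finitely many derivatives of $W$ and $\Psi$. The action is
\begin{align}\label{action}
S[W,\Psi;\Phi]=\int\Lag ,
\end{align}
where $\Lag$ is any $N$-form built from local functions. Its explicit dependence on the point accounts for the nondynamical fields $\Phi$. A variation $\delta$ is a \emph{symmetry} if $\delta\Lag$ is locally exact off shell. Since variations commute with $\dd$, the commutator of two symmetries is a symmetry.

A translation may survive only in combination with a GT. For instance, a background with constant Lorentz components breaks both GT and LT, but it preserves Diff~\cite{KL,Bluhm}. Therefore, consider
\begin{align}\label{delta}
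\delta(\xi,\epsilon)=\dLT(\xi)+\dGT(\epsilon),
\end{align}
where the components $\xi^\mu$ do not depend on the dynamical fields and $\epsilon$ is any $\mathfrak g$-valued local function. If Eq.~\eqref{delta} is a symmetry, $\epsilon$ is called a \emph{compensator} of $\xi$. Let $\res$ be the sheaf of vector fields that have a compensator near each point of their domain.

Following Noether, gauge symmetries are those that depend on arbitrary functions of all the coordinates. A \emph{generator} is a linear differential operator $R$ from functions to vector fields, defined on an open set and with smooth coefficients, such that $Rf\in\res$ for every locally defined function $f$. Its order is arbitrary. The \emph{residual local translations}, denoted by $\resg$, are the vector fields that are locally finite sums of terms $Rf$.

These definitions also cover field-dependent gauge transformations that preserve the background. Suppose that the action would be invariant if $\Phi$ were transformed too, and that a field-dependent combination of Diff and GT leaves $\Phi$ fixed. Freezing its parameters at any configuration gives a field-independent symmetry, so its vector field takes values in $\res$. If it depends linearly and differentially on arbitrary functions, it takes values in $\resg$. The volume preserving LT of Ref.~\cite{CB} are of this kind.

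\section{Local translations and residual algebra}\label{sec:algebra}

The commutators are computed with the standard bracket for field-dependent parameters~\cite{BT}. Write $\delta_i=\delta(\xi_i,\epsilon_i)=\dDiff(\xi_i)+\dGT(\eta_i)$, with $\eta_i=\epsilon_i-W_i$ and $W_i=i_{\xi_i}W$. Acting on $W$ or $\Psi$ one finds
\begin{align}
[\delta_1,\delta_2]=-\dDiff([\xi_1,\xi_2])
+\dGT\big([\eta_1,\eta_2]-\xi_1(\eta_2)+\xi_2(\eta_1)+\delta_1\eta_2-\delta_2\eta_1\big).
\end{align}
This is simplified with the identities
\begin{align}
\delta_1W_2&=F(\xi_1,\xi_2)+\xi_2(\epsilon_1)+[W_2,\epsilon_1],\\
F(\xi_1,\xi_2)&=\xi_1(W_2)-\xi_2(W_1)+[W_1,W_2]-i_{[\xi_1,\xi_2]}W,
\end{align}
which give
\begin{align}\label{bracket}
[\delta_1,\delta_2]=\delta\big(-[\xi_1,\xi_2],\;
i_{\xi_1}i_{\xi_2}F+[\epsilon_1,\epsilon_2]+\delta_1\epsilon_2-\delta_2\epsilon_1\big).
\end{align}
In Ref.~\cite{CB} the frame components of $\xi$ are held fixed instead of $\xi^\mu$. That choice adds $\delta_1\xi_2-\delta_2\xi_1$ to the first argument and produces the torsion term found there.

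If $\delta_1$ and $\delta_2$ are symmetries, so is Eq.~\eqref{bracket}. Hence $\res$ is a sheaf of Lie algebras. Choose compensators $c_1$, $c_2$, and $c_{12}$ for $\xi_1$, $\xi_2$, and $[\xi_1,\xi_2]$, and let $\hat\delta$ denote the compensated translations. Then, for any action~\eqref{action},
\begin{align}
[\hat\delta(\xi_1),\dGT(\epsilon)]&=\dGT\big([c_1,\epsilon]+\hat\delta(\xi_1)\epsilon-\dGT(\epsilon)c_1\big),\label{alg1}\\
[\hat\delta(\xi_1),\hat\delta(\xi_2)]&=-\hat\delta([\xi_1,\xi_2])+\dGT(\bar\epsilon),\label{alg2}
\end{align}
where $\bar\epsilon=i_{\xi_1}i_{\xi_2}F+[c_1,c_2]+\hat\delta(\xi_1)c_2-\hat\delta(\xi_2)c_1+c_{12}$. The term $\dGT(\bar\epsilon)$ is a symmetry by itself, because the other terms of Eq.~\eqref{alg2} are. The same holds for the right-hand side of Eq.~\eqref{alg1} whenever $\dGT(\epsilon)$ is a symmetry. No field equation has been used. If the GT are unbroken, the compensators can be set to zero and $\bar\epsilon=i_{\xi_1}i_{\xi_2}F$, as in the unbroken theory.

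Off-shell closure is thus automatic. The substantial problem is to find $\resg$, and it is solved next.

\section{Classification of the residual local translations}\label{sec:class}

Split the coordinates as $(y^1,\dots,y^n,z^1,\dots,z^{N-n})$, and consider vector fields $\xi=\xi^a(y,z)\partial_a$ tangent to the leaves $z=\text{const}$. From now on $a,b,c$ label leaf directions. A bivector $v\wedge w$ is identified with the map $k\mapsto k(v)w-k(w)v$ on covectors. The following four families have unrestricted parameters $f$, which depend on both $y$ and $z$. In each case $f_{12}$ is a parameter for $[\xi_1,\xi_2]$.
\begin{itemize}
\item[$\mathsf D_n$:] For $1\le n\le N$, all vector fields along the leaves. Here $\xi^a=f^a$ and $f_{12}^a=[\xi_1,\xi_2]^a$.
\item[$\mathsf S_n$:] For $3\le n\le N$, those with $\partial_a\xi^a=0$. Here $\xi^a=\partial_bf^{ab}$, with $f^{ab}=-f^{ba}$, and $f_{12}^{ab}=\xi_2^a\xi_1^b-\xi_1^a\xi_2^b$.
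\item[$\mathsf H_n$:] For $2\le n=2m\le N$, the Hamiltonian vector fields of $\varpi=\sum_{i=1}^m\partial_i\wedge\partial_{m+i}$. Here $\xi=\varpi(\dd f)$ and $f_{12}=\xi_1(f_2)$.
\item[$\mathsf K_n$:] For $3\le n=2m+1\le N$, the vector fields that preserve, on each leaf, the kernel of $\vartheta=\dd y^n-\sum_{i=1}^my^{m+i}\dd y^i$. Here $\xi$ is the contact vector field with $\vartheta(\xi)=f$, which is of first order in $f$, and $f_{12}=\vartheta([\xi_1,\xi_2])$.
\end{itemize}

It is now proven, in five steps, that there are no other possibilities. The only property of $\res$ that is used is that it is a sheaf of real Lie algebras.

Three standard consequences of the exactness of the Koszul complex are needed. If $k_1,\dots,k_l$ are independent linear forms, then, for arrays of polynomials,
\begin{align}
\sigma^ak_a=0\ &\Rightarrow\ \sigma^a=\beta^{ab}k_b,\quad\beta^{ab}=-\beta^{ba},\label{K1}\\
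t_ak_b=t_bk_a\ &\Rightarrow\ t_a=k_aY &&(l\geq2),\label{K2}\\
\textstyle\sum_{\rm cyc}\ell_{ab}k_c=0,\quad\ell_{ab}=-\ell_{ba}\ &\Rightarrow\ \ell_{ab}=\chi_ak_b-\chi_bk_a &&(l\geq3).\label{K3}
\end{align}
Homogeneous data have homogeneous solutions. These are linear problems of constant rank, so the solutions can be chosen to depend smoothly on parameters.

\subsection{Step 1: symbols}

Sums of generators are generators. So are $RP$, for any scalar differential operator $P$, and $u\mapsto[\xi,Ru]$, for any $\xi\in\res$. In particular, $\resg$ is an ideal of $\res$.

The symbol $\sigma(k)\in T_x\mathcal M$ of a generator of order at most $j$ is obtained by replacing $\partial_\mu$ with $k_\mu$ in its terms of order $j$. Let $\sym^j_x$ be the space of these symbols at $x$. Then $\sym_x=\bigoplus_j\sym_x^j$ is a graded module over the real polynomials in $k$. Let $C_x$ be the span of all the values $\sigma(k)$. Each such value equals $(Rf)(x)$ for a suitable polynomial $f$.

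For $\xi\in\res$, the operator
\begin{align}\label{lie}
u\mapsto[\xi,Ru]-R(\xi(u))
\end{align}
is a generator of order at most $j$, and its symbol is $\Lie_\xi\sigma$. If a $1$-form $\theta$ annihilates all the symbols, then so does $\Lie_\xi\theta$. Thus $\res$ preserves the distribution $C$ wherever its rank is constant.

Now take generators $R$ and $R'$, of orders $j$ and $j'$, with symbols $\sigma$ and $\tau$. The bidifferential operator $[Rf,R'g]$ has total order at most $j+j'+1$. Its terms of that order have the symbol
\begin{align}
B(q,p)=p(\sigma(q))\,\tau(p)-q(\tau(p))\,\sigma(q).
\end{align}
For every constant covector $p$, the operator $u\mapsto[R(e^{-p\cdot x}u),R'(e^{p\cdot x})]$ is a generator, and it is polynomial in $p$. By rescaling $p$, its part of degree $i$ in $p$ is a generator too. This part has order at most $j+j'+1-i$, and its symbol is the part of $B(k-p,p)$ of degree $i$ in $p$. Therefore,
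\begin{align}\label{closure}
\text{for every }p,\text{ each homogeneous part of }k\mapsto B(k-p,p)\text{ belongs to }\sym_x .
\end{align}

\subsection{Step 2: solution at a point}

Fix $x$ and omit it from the notation. Call $\sigma$ \emph{transverse} if $k(\sigma(k))=0$ for all $k$, so that the transverse linear maps are the bivectors. It is shown here that, if $\sym\neq0$, one of the following holds:
\begin{enumerate}
\item[(i)] $\sym$ consists of all $C$-valued polynomials.
\item[(ii)] $\sym$ consists of all transverse $C$-valued polynomials, and $\dim C\geq3$.
\item[(iii)] $\sym=I\pi$, where $\pi\neq0$ is a bivector with image $C$, and $I$ is a homogeneous ideal that contains the linear forms $k(v)$ for all $v\in C$.
\end{enumerate}

Let $K_p=\{\sigma(p):\sigma\in\sym\}$. For homogeneous $\sigma$ and $\tau$, write $v=\sigma(p)$ and $w=\tau(p)$. The constant term of $B(k-p,p)$ is $\pm[p(v)w+p(w)v]$.

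Suppose first that some $\sigma$ is not transverse. Then $p(v)\neq0$ for a dense set of $p$. For these $p$, the choice $\tau=\sigma$ gives $v\in\sym^0$, and a general $\tau$ then gives $w\in\sym^0$. By continuity every symbol takes values in $\sym^0$, which is case (i).

Assume from now on that all symbols are transverse. Then
\begin{align}
B(k-p,p)=k(\sigma(k-p))\,w-k(w)\,\sigma(k-p),
\end{align}
whose linear term is $\pm(v\wedge w)(k)$. Consequently,
\begin{align}\label{wedge}
\Lambda^2K_p\subset\sym^1\quad\text{for all }p .
\end{align}

\emph{Suppose that $\dim K_p\geq2$ for some $p$.} Choose a maximal subspace $U$ with $\dim U\geq2$ and $\Lambda^2U\subset\sym^1$. Evaluating $\Lambda^2U$ at $p$ shows that $U\cap\ker p\subset K_p$ whenever $p|_U\neq0$. If some symbol is not $U$-valued, there are $p$ and $v\in K_p$ with $p|_U\neq0$ and $v\notin U$. Pick a nonzero $u\in U\cap\ker p$. By Eq.~\eqref{wedge}, $u\wedge v\in\sym^1$.

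Given $u'\in U$ not proportional to $u$, choose $q$ with $q(u)=1$ and $q(u')=0$. Then $K_q$ contains both $u'$ and $(u\wedge v)(q)=v-q(v)u$, so Eq.~\eqref{wedge} gives $u'\wedge v\in\sym^1$. Hence $\Lambda^2(U+\mathbb Rv)\subset\sym^1$, against maximality. It follows that $U=C$. By Eq.~\eqref{K1}, $\Lambda^2C$ generates all transverse $C$-valued polynomials. For generic $p$, the space $K_p\subset C\cap\ker p$ has dimension at least two, so $\dim C\geq3$. This is case (ii).

\emph{Suppose that $\dim K_p\leq1$ for all $p$.} Any two symbols are then parallel. By unique factorization, $\sym=Is$, where $I$ is a homogeneous ideal and $s$ is homogeneous with coprime components. As $s$ is transverse, it is not constant; let $d\geq1$ be its degree. Apply Eq.~\eqref{closure} to $\sigma=\tau=\varphi s$, with $0\neq\varphi\in I$ homogeneous. It shows that the left-hand side of the next equation is parallel to $s(q+p)$, so
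\begin{align}\label{coll}
p(s(q))\,s(p)-q(s(p))\,s(q)=\gamma(q,p)\,s(q+p)
\end{align}
for a polynomial $\gamma$ that is homogeneous of degree $d+1$. One has $\gamma\neq0$, since otherwise $s$ would have a constant direction and, by coprimality, would be constant.

The left-hand side of Eq.~\eqref{coll} has degree at most $d+1$ in $q$, while $s(q+p)$ has degree exactly $d$ in $q$. Thus $\gamma$ has degree at most one in $q$, and likewise in $p$. Hence $d=1$, so $s=\pi$ is a bivector, and $\gamma(q,p)=p(\pi(q))$. Equation~\eqref{closure} now says that the homogeneous parts of $\varphi(k-p)\varphi(p)\,p(\pi(k))$ lie in $I$. The linear part is $\pm\varphi(p)^2\,k(\pi(p))$. The vectors $\pi(p)$ with $\varphi(p)\neq0$ span $C$, which proves (iii).

\subsection{Step 3: types $\mathsf D_n$ and $\mathsf S_n$}

The dimensions of $\sym^0_x$, $\sym_x^1$, $\sym_x^2$, and $C_x$ are bounded and lower semicontinuous. They are therefore locally constant on an open dense set, to which attention is now restricted. There $\sym^0$, $\sym^1$, and $\sym^2$ are smooth bundles whose local sections are symbols of generators. By Step~2, their ranks decide whether $\sym=0$, which of (i)--(iii) holds, and, in case (iii), whether $1\in I$. If $\sym=0$, then $\resg=0$.

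In cases (i) and (ii), and in case (iii) with $1\in I$, the module is generated by its lowest-degree part and every $\sym^j$ has constant rank. Let $R_i$ be generators whose symbols are a frame of that part. Given any generator, one can subtract a sum $\sum_iR_iP_i$ with the same symbol and thereby lower its order. By induction,
\begin{align}\label{lift}
\text{every generator is locally of the form }\textstyle\sum_iR_iP_i .
\end{align}

In case (i), the $R_i$ are $f\mapsto fX_a$, with $X_a$ a frame of $C$. Thus $\resg$ consists of all sections of $C$. Since $\res$ preserves $C$, this distribution is involutive, and the Frobenius theorem gives type $\mathsf D_n$.

In case (ii), there are no nonzero generators of order zero, and the $R_i$ are
\begin{align}
R_{ab}f=X_a(f)X_b-X_b(f)X_a+fY_{ab},
\end{align}
for some vector fields $Y_{ab}=-Y_{ba}$. Let $\theta$ annihilate $C$, and let $a,b,c$ be distinct. Since $R_{ab}f$ preserves $C$, at a point where $f$ vanishes one has
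\begin{align}
0=\theta([X_c,R_{ab}f])=X_a(f)\,\theta([X_c,X_b])-X_b(f)\,\theta([X_c,X_a])+X_c(f)\,\theta(Y_{ab}).
\end{align}
Because $\dd f$ is arbitrary, $C$ is involutive and contains the $Y_{ab}$. One may then take $X_a=\partial_a$.

The generator $\sum_{\rm cyc}R_{ab}\partial_c=\sum_{\rm cyc}Y_{ab}\partial_c$ has order at most one, and its symbol must be transverse. That is, $\sum_{\rm cyc}k(Y_{ab})k_c=0$. By Eq.~\eqref{K3}, $Y_{ab}=\chi_a\partial_b-\chi_b\partial_a$. With $P_a=\partial_a+\chi_a$, this gives $R_{ab}f=(P_af)\partial_b-(P_bf)\partial_a$, and
\begin{align}
\textstyle\sum_{\rm cyc}R_{ab}P_cf=f\sum_{\rm cyc}(\partial_a\chi_c-\partial_c\chi_a)\,\partial_b .
\end{align}
This is a generator of order zero, so it vanishes. Hence $\chi_a=\partial_ah$ locally, and $\resg$ consists of the vector fields $\xi^a=e^{-h}\partial_b(e^hf^{ab})$. By the Poincar\'e lemma, these are all the vector fields along the leaves that preserve $e^h\dd^ny$. Replacing $y^1$ by $\int e^h\dd y^1$ gives type $\mathsf S_n$.

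\subsection{Step 4: types $\mathsf H_n$ and $\mathsf K_n$}

Consider case (iii) with $1\in I$. There is a single $R_i$, namely $Rf=\pi(\dd f)+fE$ for some vector field $E$. Comparing symbols shows that $RP=0$ implies $P=0$. The generator~\eqref{lie} with $\xi=Rf$ has order at most one, so it equals $g\mapsto R(h_fg)$ for a function $h_f$. Therefore,
\begin{align}
[Rf,Rg]=R\{f,g\},\qquad \{f,g\}=(Rf)(g)+h_fg .
\end{align}
The relation $\Lie_{Rf}\pi=h_f\pi$ shows that $h_f$ is a differential operator acting on $f$. Thus the bracket is bidifferential. Since $RP=0$ implies $P=0$, it inherits antisymmetry and the Jacobi identity from the Lie bracket. Antisymmetry reads $fE(g)+gE(f)+h_fg+h_gf=0$. Setting $f=g=1$ gives $h_1=0$, and setting $g=1$ then gives $h_f=-E(f)$. Hence
\begin{align}\label{jacobi}
\{f,g\}=\pi(\dd f)(g)+fE(g)-gE(f)
\end{align}
is a Jacobi structure.

Restrict further to the open dense set where $C+\mathbb RE$ has locally constant rank $n$. The structure theorem for Jacobi manifolds~\cite{Kirillov,DLM} states that this distribution is integrable, and that there are two alternatives on its leaves.
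\begin{itemize}
\item If $n$ is even, $\pi$ is nondegenerate on the leaves and $E=\pi(\lambda)$, with $\lambda$ closed along them. Writing $\lambda=\dd h$ along the leaves, $e^{-h}\pi$ is a Poisson bivector.
\item If $n$ is odd, the leafwise $1$-form defined by $\theta|_C=0$ and $\theta(E)=1$ is a contact form, and $Rf$ is the contact vector field with $\theta(Rf)=f$.
\end{itemize}
In the first alternative $R(e^{-h}f)=e^{-h}\pi(\dd f)$. The symplectic and contact Darboux theorems, with $z$ as a parameter, give types $\mathsf H_n$ and $\mathsf K_n$, respectively.

\subsection{Step 5: absence of higher-order types}

It remains to exclude case (iii) with $1\notin I$. This case cannot be discarded at the level of symbols, since Eq.~\eqref{closure} allows it. Suppose that it holds on an open set, which may be shrunk as needed.

There are then no nonzero generators of order at most one, and $\sym^2=\{k(X)\,\pi(k):X\in L\}$, where $L\supset C$ has rank $l\geq2$. The line spanned by $\pi$ is smooth, because it is the one-dimensional solution space of the linear equations $\pi(k)\wedge\sigma(k)=0$, with $\sigma\in\sym^2$. Thus $L$ is smooth as well. Take a frame $X_a$ of $L$, put $k_a=k(X_a)$, and choose generators $R_a$ with symbols $k_a\pi(k)$. Every generator of order at most two has the form $f\mapsto R_a(h^af)$ for some functions $h^a$. In particular,
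\begin{align}\label{syz}
R_aX_b-R_bX_a=R_c\,h^c_{ab}.
\end{align}
Let $R_0$ be any first-order operator with symbol $\pi$; it is not assumed to be a generator. Write $R_a=R_0X_a+T_a$, where $T_a$ has order at most one and symbol $t_a$. The second-order symbol of Eq.~\eqref{syz} is
\begin{align}\label{syzsym}
t_ak_b-t_bk_a=\ell_{ab}\,\pi(k),\qquad \ell_{ab}=h^c_{ab}k_c-k([X_a,X_b]).
\end{align}

\emph{The distribution $L$ is involutive.} If $l\geq3$, Eq.~\eqref{syzsym} implies $\sum_{\rm cyc}\ell_{ab}k_c=0$. By Eq.~\eqref{K3}, $\ell_{ab}=\chi_ak_b-\chi_bk_a$, so $[X_a,X_b]\in L$.

If $l=2$, then $L=C$. Assume that $[X_1,X_2]\notin C$ on an open set, and let $\theta$ annihilate $C$. The scalar operators $r_a=\theta(R_a)$ have order at most one. By Eq.~\eqref{syz}, they obey $r_1Q_2=r_2Q_1$, with $Q_1=X_1+h^2_{12}$ and $Q_2=X_2-h^1_{12}$. Comparing symbols gives $r_a=\alpha Q_a+\beta_a$ for functions $\alpha$ and $\beta_a$. The next order gives $\alpha[X_1,X_2]+\beta_1X_2-\beta_2X_1=0$, whence $r_a=0$. Thus the vector fields $R_af$ lie in $C$. They also span $C$ and preserve it, so $C$ is involutive, contrary to the assumption.

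\emph{Factorization.} Choose coordinates with $X_a=\partial_a$. Then $\ell_{ab}=\chi_ak_b-\chi_bk_a$ for every $l\geq2$. Equations~\eqref{syzsym} and~\eqref{K2} give $t_a=\chi_a\pi+k_aY$ for a vector field $Y$. After adding $f\mapsto fY$ to $R_0$, one has
\begin{align}
R_a=R_0P_a+Z_a,\qquad P_a=\partial_a+\chi_a,
\end{align}
where the $Z_a$ are vector fields, regarded as operators of order zero. Let $\kappa_{ab}=\partial_a\chi_b-\partial_b\chi_a$. The generator $R_aP_b-R_bP_a$ has order at most one, so it vanishes. This equation and its symbol read
\begin{align}\label{curv}
R_0\kappa_{ab}=Z_bP_a-Z_aP_b,\qquad \kappa_{ab}\,\pi(k)=Z_bk_a-Z_ak_b .
\end{align}
If $\kappa_{ab}\equiv0$, then $Z_a=0$ and $R_1=R_0P_1$. Every function is locally of the form $P_1g$, so $R_0$ is a first-order generator. This is a contradiction.

\emph{The curvature $\kappa_{ab}$ cannot be nonzero.} Suppose, after relabeling, that $\kappa=\kappa_{12}$ vanishes nowhere. By Eq.~\eqref{curv}, $\pi(k)=0$ whenever $k_1=k_2=0$. Hence $\pi$ is proportional to $\partial_1\wedge\partial_2$, and $Z_a=w\,\partial_a$ for $a=1,2$, where $w$ vanishes nowhere. If $l\geq3$, the coefficient of $k_3$ in $\kappa_{13}\pi(k)=Z_3k_1-Z_1k_3$ gives $Z_1=0$, which is false. Therefore $l=2$, and $R_0=(Z_2P_1-Z_1P_2)\kappa^{-1}$.

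On vector fields along the leaves, define
\begin{align}
A\xi=w\,P_a(\xi^a/w)=\partial_a\xi^a+\tilde\chi_a\xi^a,\qquad\tilde\chi_a=\chi_a-\partial_a\ln|w| .
\end{align}
Then $AR_0=w(P_2P_1-P_1P_2)\kappa^{-1}=-w$, so $AR_a=-wP_a+wP_a=0$. Take $\xi=R_af$ and $\zeta=R_bg$. Since the generator~\eqref{lie} built from $\xi$ and $R_b$ has order at most two, $[\xi,\zeta]$ is a sum of images of $R_1$ and $R_2$. Thus $A\xi=A\zeta=A[\xi,\zeta]=0$. However, identically,
\begin{align}
A[\xi,\zeta]=\xi(A\zeta)-\zeta(A\xi)-\kappa\,(\xi^1\zeta^2-\xi^2\zeta^1).
\end{align}
The vector fields $R_af$ span the leaves at every point, so $\kappa=0$. This last contradiction excludes case (iii) with $1\notin I$.

\medskip
Altogether, the following has been established.

\begin{theorem}\label{thm}
For any action~\eqref{action}, and more generally for any sheaf $\res$ of real Lie algebras of smooth vector fields, there is an open dense set $\mathcal M_0\subset\mathcal M$ with the following property. Around each point of $\mathcal M_0$ there are coordinates in which $\resg$ is zero or is exactly one of $\mathsf D_n$, $\mathsf S_n$, $\mathsf H_n$, and $\mathsf K_n$. Every generator is obtained locally by substituting differential operators for the parameters of that family. For an action~\eqref{action}, these translations close off shell with the residual GT as in Eqs.~\eqref{alg1} and~\eqref{alg2}, where $[\xi_1,\xi_2]$ has the parameter $f_{12}$.
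\end{theorem}

The types are inequivalent, since they differ in the leaf dimension or in the symbol module. Their number is
\begin{align}
N+(N-2)+\lfloor N/2\rfloor+\lfloor(N-1)/2\rfloor=3(N-1).
\end{align}
The restriction to $\mathcal M_0$ is necessary, because a background that vanishes outside a region can make the type jump at its boundary.

\section{Theories with explicit symmetry breaking}\label{sec:breaking}

\subsection{Internal symmetry}

The same method constrains the residual GT. Call a differential operator $Q$, from functions to $\mathfrak g$-valued functions and with field-independent coefficients, an \emph{internal generator} if $\dGT(Qf)$ is a symmetry for every $f$. Let $\mathfrak h_x\subset\mathfrak g$ be the span of the values $(Qf)(x)$. It is a subalgebra, since $u\mapsto[Q'g,Qu]$ is again an internal generator.

\begin{proposition}\label{prop}
Suppose that $\mathfrak h_x$ is reductive throughout an open set, as is always the case when $\mathfrak g$ is compact. Then, on an open dense subset, $\dGT(\epsilon)$ is a symmetry for every section $\epsilon$ of $\mathfrak s=[\mathfrak h,\mathfrak h]$.
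\end{proposition}

\begin{proof}
Let $\mathfrak n_x$ be the module of symbols of internal generators. It is invariant under $\operatorname{ad}\mathfrak h_x$. Hence it splits into parts with values in the center and in the simple ideals $\mathfrak s_i$ of $\mathfrak h_x$. The argument of Step~1 shows that $k\mapsto[\sigma(k-p),\tau(p)]$ belongs to $\mathfrak n_x$ for $\sigma,\tau\in\mathfrak n_x$.

Let $\sigma$ be homogeneous and $\mathfrak s_i$-valued, with $v=\sigma(p)\neq0$. Taking $\tau=[u,\sigma]$ and $k=0$ gives $[v,[u,v]]\in\mathfrak n_x^0$ for all $u\in\mathfrak s_i$. By the Jacobson--Morozov theorem, $(\operatorname{ad}v)^2\neq0$. Thus the ideal $\mathfrak n^0_x$ meets $\mathfrak s_i$ nontrivially, and so contains it.

Restrict to the open dense set where $\mathfrak h$, $\mathfrak s$, $\mathfrak n^0$, and $\mathfrak s\cap\mathfrak n^0$ have locally constant rank. There, all sections of $\mathfrak n^0$ give symmetries. Let $\mathfrak s'$ be the ideal complementary to $\mathfrak s\cap\mathfrak n^0$ in $\mathfrak s$. The $\mathfrak s'$-component of $u\mapsto[Q'g,Qu]$ is then an internal generator. By the previous paragraph, no nonzero symbol takes values in $\mathfrak s'$, so this component vanishes. The brackets $[Q'g,Qu]$ span $\mathfrak s$, and therefore $\mathfrak s'=0$.
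\end{proof}

For a compact internal group, then, differential restrictions of the unimodular kind can only affect the Abelian factors of the residual GT.

\subsection{Realization of all the types}

Let $S_0[W,\Psi]$ be any action that is invariant under GT and Diff, for example the Einstein--Cartan action with matter. Let $\psi$ be a collection of gauge-invariant tensor fields contained in $\Psi$ or built from it, and let $\Phi$ be fixed tensors of the same kinds. With $N$-forms $\mu$ valued in the dual tensors as Lagrange multipliers, consider
\begin{align}\label{model}
S=S_0[W,\Psi]+\int\mu\cdot(\psi-\Phi).
\end{align}
Up to an exact form, $\delta(\xi,\epsilon)\Lag=\mu\cdot\Lie_\xi\Phi$. Since $\mu$ is an independent field, the GT are unbroken and $\xi\in\res$ if and only if $\Lie_\xi\Phi=0$.

Include in $\Phi$ the scalars $z^1,\dots,z^{N-n}$, which force $\xi$ to be tangent to the leaves. With nothing else, this gives $\mathsf D_n$. Adding the volume form $\dd^Nx$ gives $\mathsf S_n$, and adding the bivector $\varpi$ gives $\mathsf H_n$. To obtain $\mathsf K_n$, add the tensor
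\begin{align}
\big(\vartheta\wedge\dd z^1\wedge\dots\wedge\dd z^{N-n}\big)^{\otimes(m+1)}\otimes(\partial_1\wedge\dots\wedge\partial_N).
\end{align}
Indeed, its invariance requires $\Lie_\xi\vartheta=h\vartheta$ along the leaves. Conversely, this condition rescales the leaf volume $\vartheta\wedge(\dd\vartheta)^m$ at the rate $(m+1)h$, so the weights of the two factors cancel. Thus all the types occur, and the list in Theorem~\ref{thm} cannot be shortened.

\subsection{Four dimensions and the unimodular theory}

Let $r$ be the number of independent gauge functions, defined as the dimension of $K_p$ for generic $p$. It equals $n$ for $\mathsf D_n$, $n-1$ for $\mathsf S_n$, and $1$ for $\mathsf H_n$ and $\mathsf K_n$. For $N=4$ the complete list is
\begin{center}
\begin{tabular}{c|cccc}
$r$ & $4$ & $3$ & $2$ & $1$\\ \hline
types & $\mathsf D_4$ & $\mathsf D_3$, $\mathsf S_4$ & $\mathsf D_2$, $\mathsf S_3$ & $\mathsf D_1$, $\mathsf H_2$, $\mathsf H_4$, $\mathsf K_3$
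\end{tabular}
\end{center}
The example of Ref.~\cite{CB} is $\mathsf S_4$. It is obtained from Eq.~\eqref{model} by taking for $\psi$ the volume form of the vielbein.

Global symmetries shorten the list. Suppose that $N\geq3$ and that $\res$ contains the Killing fields of a Minkowski metric. By Eq.~\eqref{lie}, those that vanish at $x\in\mathcal M_0$ preserve $\sym_x$. The Lorentz algebra acts irreducibly on vectors and leaves no line of bivectors invariant. Hence either $\resg=0$, or $C=T\mathcal M$ and the type is $\mathsf D_N$ or $\mathsf S_N$.

In the last case, let $\operatorname{div}$ refer to the preserved volume form. For $\xi\in\res$ and $\zeta\in\resg$ one has $0=\operatorname{div}[\xi,\zeta]=-\zeta(\operatorname{div}\xi)$, so $\operatorname{div}\xi$ is locally constant. The divergence then vanishes on all commutators in $\res$, and therefore on the whole Poincar\'e algebra. Thus the preserved volume is the Minkowskian one. It follows that \emph{the unimodular pattern is the only Poincar\'e-invariant partial breaking of the local translations}. This complements the arguments for volume preserving Diff based on massless spin-two fields~\cite{vdBij,Alvarez}, and it requires no linearization and no assumption on the spectrum.

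Similarly, if $N=4$ and $\res$ contains the six Killing fields of a Robertson--Walker geometry, then $C$ is zero, the time direction, the spatial hyperplane, or the whole tangent space. Again there is no invariant line of bivectors. The only nontrivial types are then $\mathsf D_1$, $\mathsf D_3$, $\mathsf S_3$, $\mathsf D_4$, and $\mathsf S_4$.

Finally, the theorem lists the possible outcomes of the algorithm of Ref.~\cite{CB}. Assume that the GT are unbroken and that the field equations have a solution. Define the symmetry breaking term $\rho_\mu$ by $\dLT(\xi)S=\int\xi^\mu\rho_\mu\,\dd^Nx$ for compactly supported $\xi$, and let $R^\dagger$ be the formal adjoint of $R$. Then $R$ is a generator if and only if $R^\dagger\rho=0$ off shell. Indeed, being a generator means that $R^\dagger\rho$ does not depend on the fields, and $\rho$ vanishes on shell. Consequently, on $\mathcal M_0$, all linear off-shell identities for $\rho$ with field-independent coefficients follow from
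\begin{align}
\rho_a=0\quad(\mathsf D_n),\qquad\partial_a\rho_b=\partial_b\rho_a\quad(\mathsf S_n),\qquad\varpi^{ab}\partial_a\rho_b=0\quad(\mathsf H_n),
\end{align}
or from the single scalar identity adjoint to the generator of $\mathsf K_n$. For $\mathsf S_N$, this is the integrability condition that underlies the effective cosmological term of unimodular gravity~\cite{JPS}.

\section{Conclusions}\label{sec:concl}

The off-shell closure found in Ref.~\cite{CB} for one theory with a nondynamical field holds for every local action, once the translations are allowed a compensating internal transformation. The main result of this work is that closure almost completely determines what can survive. Although the backgrounds and their couplings are arbitrary, the residual local translations take, on an open dense set, one of $3(N-1)$ nontrivial local forms or vanish. In all cases the restriction on the vector field can be solved with at most one derivative of unrestricted parameters. In particular, there are no new higher-derivative patterns, and two different nontrivial patterns cannot coexist as a direct sum in the same region.

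The classification is local, and it concerns symmetries that depend on arbitrary functions of all the coordinates. Isometries and reparametrizations of a time function are not classified, although they must preserve $\resg$. Also outside its scope are translations with field-dependent vector fields that do not preserve a background, such as those of generalized unimodular gravity~\cite{BK}. On the internal side, the possible compensators and the nonreductive residual algebras remain to be classified. It would also be interesting to know whether the Hamiltonian and contact types, which keep a single gauge function, admit viable gravitational dynamics.

\end{document}
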